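\documentclass[12pt]{article}

\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\newcommand{\cube}{\{-1,+1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\AND}{\mathrm{AND}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\ADV}{\mathrm{ADV}}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A short proof of the sign degree bound for formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee \cite{Lee09} proved that a formula of size $n$ has sign degree at most
$\sqrt n$.  His argument applies optimal quantum query algorithms to iterated
compositions of the formula, and he asked for a direct proof.

We give one that uses only elementary Euclidean geometry.  Under any
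distribution on the Boolean cube, multiplying a unit vector by a formula of size
$n$ raises its average degree by at most $\sqrt n$.  This is shown by a short
induction on the formula, and the theorem follows on multiplying the constant
function $1$.  The same inequality gives the $O(\sqrt n)$ bound on approximate
degree.
\end{abstract}

\section{Introduction}
Several basic facts about polynomials and Boolean functions were discovered by
way of quantum computing; see the survey \cite{DW11}.  A quantum algorithm that
makes $d$ queries accepts with a probability that is a polynomial of degree at
most $2d$ in its input \cite{BBCMW01}, so a fast algorithm provides a low-degree
approximation to the function it computes.

Formulas are a leading example.  O'Donnell and Servedio \cite{OS03} asked whether
every formula of size $n$ agrees in sign with a polynomial of degree
$O(\sqrt n)$.  Quantum algorithms for formula evaluation
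\cite{FGG08,ACRSZ10,Rei09} came within a logarithmic factor of this.  Lee
\cite{Lee09} then obtained the bound $\sqrt n$ by combining Reichardt's span
program algorithms \cite{Rei09} with a composition lemma for sign degree.  As he
points out, parity on $2^j$ variables attains the bound for $n=4^j$.  Later
Reichardt \cite{Rei11} showed that $O(\sqrt n)$ quantum queries suffice, which
bounds the approximate degree as well, and Wang \cite{Wan26} has recently used
span programs to control also the coefficients of the approximating polynomial.

In this note we prove Lee's theorem from first principles.  Given a distribution
$\mu$ on the cube, let $A(h)$ be the sum over $k\ge0$ of the squared $L^2(\mu)$
distance from $h$ to the polynomials of degree at most $k$.  We show that if $f$
has a formula of size $n$, then for every real function $h$
\[
A(fh)\le A(h)+\sqrt n\,\|h\|^2 .
\]
In particular $A(f)\le\sqrt n$.  On the other hand, a function of sign degree $d$
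has $A(f)\ge d$ for a suitable $\mu$.  When $\mu$ is uniform, $A(f)$ is the total
influence of $f$, and $A(f)\le\sqrt n$ is a familiar form of Khrapchenko's bound
\cite{Khr71,GKLR12}.  Lee's theorem thus comes from the fact that Khrapchenko's
bound holds for every distribution.

The closest earlier work is that of Belovs \cite{Bel23}, who turns a dual
polynomial into an adversary matrix.  Together with the adversary lower bound on
formula size \cite{HLS07}, his reduction already gives sign degree $O(\sqrt n)$
without a quantum algorithm, and Lee's composition lemma then removes the
constant.  This is the simplest route we know of in the literature.  The idea of
summing the projections onto low-degree polynomials under a dual distribution is
taken from Belovs; a related operator appears in the work of Pednekar and Podder
\cite{PP26} on composition of approximate degree.  Our treatment of a gate is the
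Cauchy--Schwarz step from the spectral lower bounds on formula size
\cite{Kou93,LLS06,HLS07}.

The simplification lies in working with one distribution and with distances.
Belovs splits the dual polynomial into two distributions, constructs isometries
between their spaces of polynomials, and handles each variable with a second chain
of subspaces interleaving the first.  His analysis loses a factor of two.  Here
there are no isometries and no second chain: a variable is handled by shifting the
index of a sum.  No constant is lost, so composition is not needed either.

\section{Preliminaries}
A {\em formula} on $x_1,\ldots,x_m\in\cube$ is a binary tree with $\AND$ and $\OR$
gates at its internal nodes and literals $\pm x_i$ at its leaves.  Variables may
be repeated, and the {\em size} is the number of leaves.  We read $+1$ as true, so
that $\AND$ is the minimum and $\OR$ the maximum.  For
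$T\subseteq\{1,\ldots,m\}$ write $\chi_T(x)=\prod_{i\in T}x_i$.

\begin{definition}
The {\em sign degree} $\deg_\infty(f)$ of $f:\cube^m\to\cube$ is the least degree
of a real polynomial $p$ with $f(x)p(x)>0$ for all $x\in\cube^m$.
\end{definition}

We need the standard dual description of sign degree, and include its proof.

\begin{lemma}\label{lem:dual}
Let $d\ge0$ be an integer with $\deg_\infty(f)>d$.  Then there is a probability
distribution $\mu$ on $\cube^m$ such that $\E_\mu[fp]=0$ for every polynomial $p$
of degree at most $d$.
\end{lemma}

\begin{proof}
For each $x$ form the vector $a_x=(f(x)\chi_T(x))_{|T|\le d}$, and let
$z=\sum_x\mu(x)a_x$ be the point of their convex hull nearest to the origin.
Moving from $z$ towards $a_x$ cannot shorten $z$, so $z\cdot a_x\ge z\cdot z$ for
all $x$.  If $z\ne0$, then $p=\sum_{|T|\le d}z_T\chi_T$ satisfies
$f(x)p(x)=z\cdot a_x>0$ for all $x$, contrary to the hypothesis.  Hence $z=0$,
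that is, $\E_\mu[f\chi_T]=0$ whenever $|T|\le d$.
\end{proof}

\section{Multiplication lemma}
Fix any probability distribution $\mu$ on $\cube^m$.  In this section all
functions are restricted to the support of $\mu$.  The real functions on this set
form a Euclidean space with $\langle u,v\rangle=\E_\mu[uv]$ and
$\|u\|^2=\langle u,u\rangle$.  Let $V_k$ be the subspace given by the polynomials
of degree at most $k$.

\begin{definition}
The {\em average degree} of a real function $h$ with respect to $\mu$ is
\[
A(h)=\sum_{k\ge0}\dist(h,V_k)^2 .
\]
\end{definition}

The sum is finite because $V_m$ is the whole space.  Moreover $A$ is a quadratic
form: if $R_k$ is the orthogonal projection onto $V_k^\perp$, then $A(h)=B(h,h)$
for the symmetric bilinear form $B(u,v)=\sum_{k\ge0}\langle R_ku,R_kv\rangle$.

\begin{lemma}\label{lem:main}
If $f$ is computed by a formula of size $n$, then
$A(fh)\le A(h)+\sqrt n\,\|h\|^2$ for every real function $h$.
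\end{lemma}

\begin{proof}
For a $\pm1$-valued function $g$, let $c(g)$ be the least $c\ge0$ such that
\begin{equation}\label{eq:cost}
A(gh)\le A(h)+c\,\|h\|^2\qquad\text{for all } h .
\end{equation}
Clearly $c(-g)=c(g)$.  We show that $c(x_i)\le1$, and that
$c(g)^2\le c(g_1)^2+c(g_2)^2$ when $g$ is the $\AND$ or the $\OR$ of $g_1$ and
$g_2$.  Induction on the formula then gives $c(f)^2\le n$.

\medskip\noindent{\em Leaves.}
Multiplication by $x_i$ preserves norms and maps $V_k$ into $V_{k+1}$.  Therefore
$\dist(x_ih,V_{k+1})\le\dist(h,V_k)$, and
\[
A(x_ih)=\dist(x_ih,V_0)^2+\sum_{k\ge0}\dist(x_ih,V_{k+1})^2\le\|h\|^2+A(h).
\]

\medskip\noindent{\em Gates.}
We first restate \eqref{eq:cost}.  Write $h=u-v$, with $u$ supported on $\{g=1\}$
and $v$ on $\{g=-1\}$.  Then $gh=u+v$, so \eqref{eq:cost} says that
$4B(u,v)\le c\,(\|u\|^2+\|v\|^2)$ for all such $u,v$.  This is equivalent to
\begin{equation}\label{eq:bilinear}
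2B(u,v)\le c\,\|u\|\,\|v\|\qquad
\text{for all $u$ supported on $\{g=1\}$ and $v$ on $\{g=-1\}$.}
\end{equation}
For one direction scale nonzero $u,v$ to unit length, and for the other use
$2\|u\|\|v\|\le\|u\|^2+\|v\|^2$.

Now let $g=\min(g_1,g_2)$, and take $u,v$ as in \eqref{eq:bilinear}.  On the
support of $u$ both $g_1$ and $g_2$ equal $1$.  On the support of $v$ at least one
of them equals $-1$, so $v=v_1+v_2$, where $v_j$ is supported on $\{g_j=-1\}$ and
the two supports are disjoint.  By \eqref{eq:bilinear} for $g_1$ and $g_2$, and
Cauchy--Schwarz,
\[
2B(u,v)\le\|u\|\,\bigl(c(g_1)\|v_1\|+c(g_2)\|v_2\|\bigr)
\le\sqrt{c(g_1)^2+c(g_2)^2}\;\|u\|\,\|v\| .
\]
This settles $\AND$ gates, and $\OR$ gates follow from
$\max(g_1,g_2)=-\min(-g_1,-g_2)$.
\end{proof}

\section{Sign degree of formulas}

\begin{theorem}[Lee \cite{Lee09}]\label{thm:main}
If $f$ is computed by a formula of size $n$, then $\deg_\infty(f)\le\sqrt n$.
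\end{theorem}

\begin{proof}
We may assume $d=\deg_\infty(f)\ge1$.  Lemma~\ref{lem:dual} gives a distribution
$\mu$ under which $f$ is orthogonal to $V_{d-1}$.  Thus $\dist(f,V_k)=\|f\|=1$ for
$k=0,\ldots,d-1$.  The constant function $1$ has norm one and $A(1)=0$, so
Lemma~\ref{lem:main} with $h=1$ yields
\[
d\le A(f)\le\sqrt n. \qedhere
\]
\end{proof}

The proof of the theorem is complete.  We add two further results, both known from
quantum arguments, that come out of the same lemma.  The first is the
$O(\sqrt n)$ bound on approximate degree \cite{Rei11}.

\begin{proposition}
If $f$ is computed by a formula of size $n$ and $0<\epsilon\le1$, then some
polynomial $p$ of degree at most $\sqrt n/\epsilon^2$ satisfies
$|f(x)-p(x)|<\epsilon$ for all $x\in\cube^m$.
\end{proposition}

\begin{proof}
Suppose not, and let $d=\lfloor\sqrt n/\epsilon^2\rfloor$.  By linear programming
duality (see \cite{BT22}) there is a real function $\psi$ on the cube with
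$\sum_x|\psi(x)|=1$, $\sum_x\psi(x)f(x)\ge\epsilon$, and $\sum_x\psi(x)p(x)=0$ for
every $p$ of degree at most $d$.  Take $\mu=|\psi|$.  For each such $p$,
\[
\|f-p\|\ge\E_\mu|f-p|\ge\sum_x\psi(x)\bigl(f(x)-p(x)\bigr)\ge\epsilon .
\]
Hence $A(f)\ge(d+1)\epsilon^2>\sqrt n$, contradicting Lemma~\ref{lem:main} with
$h=1$.
\end{proof}

The second is the comparison with the negative adversary bound \cite{HLS07} that
Lee's argument establishes along the way.  For a Boolean function $g$, let
$F_g[x,y]$ be $1$ if $g(x)\ne g(y)$ and $0$ otherwise.  With $\circ$ the entrywise
product and $\|\cdot\|$ the spectral norm, the bound can be written as in
\cite{Lee09}:
\[
\ADV^\pm(f)=\max_\Gamma\frac{\|\Gamma\circ F_f\|}{\max_i\|\Gamma\circ F_{x_i}\|},
\]
where $\Gamma$ ranges over the real symmetric non-diagonal matrices indexed by the
cube.

\begin{proposition}
Every nonconstant $f:\cube^m\to\cube$ satisfies $\deg_\infty(f)\le\ADV^\pm(f)$.
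\end{proposition}

\begin{proof}
Choose $\mu$ as in the proof of Theorem~\ref{thm:main}, so that
$c(f)\ge A(f)\ge\deg_\infty(f)\ge1$.  Let $\Gamma$ be the matrix of $B$ in the
orthonormal basis of normalized point indicators, extended by zeros outside the
support of $\mu$.  For any $g$, the matrix $\Gamma\circ F_g$ consists of the block
of $\Gamma$ indexed by $\{g=1\}\times\{g=-1\}$ and its transpose, so
$\|\Gamma\circ F_g\|=c(g)/2$ by \eqref{eq:bilinear}.  In particular $\Gamma$ is not
diagonal, and $\ADV^\pm(f)\ge c(f)/\max_i c(x_i)\ge\deg_\infty(f)$.
\end{proof}

\section{Conclusion}
Lee identified unbalanced formulas as the main obstacle to a classical proof.  In
the argument above the shape of the formula plays no role, since the
Cauchy--Schwarz step accepts any two subformula sizes.  The polynomial, however,
is obtained by convexity, and we give no closed form for it.  It would be
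interesting to find an equally short proof that writes the polynomial down, or one
that recovers Wang's bound $2^{O(\sqrt n)}$ on the $\ell_1$ norm of its
coefficients \cite{Wan26}.

\end{document}
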